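# Optimal paucity for products of polynomial values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P\in\mathbb Z[x]$ have at least two distinct complex roots. We prove that $P(x_1)\cdots P(x_k)=P(y_1)\cdots P(y_k)\ne0$ has $k!N^k+O(N^{k-1+\varepsilon})$ solutions in positive integers up to $N$. The exponent $k-1$ is best possible, and the factor $N^\varepsilon$ cannot in general be replaced by a constant. For separable $P$ of degree at least three we also find the second term of the asymptotic formula, with a further power saving.

## 1. Introduction

Let $P\in\mathbb Z[x]$ have degree $d$ and at least two distinct complex roots. Write $[N]=\{1,\dots,N\}$, and let $A_{2k}(N)$ count the solutions in $[N]^{2k}$ of
$$P(x_1)\cdots P(x_k)=P(y_1)\cdots P(y_k)\neq0. \tag{1}$$

### Previous results

Answering a question of Najnudel [N], Wang and Xu [WX] proved that
$$A_{2k}(N)=k!N^k+O\big(N^{k-1/(6e_P)+\varepsilon}\big),$$
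where $e_P$ is the largest multiplicity of a root of $P$. To our knowledge this is the best previous estimate for general $k$. For $k=2$, Klurman, Shkredov and Xu [KSX] obtained the error terms $O(N^{5/3+\varepsilon})$ for $d=2$ and $O(N^{2-1/(4d-2)+\varepsilon})$ for $d>2$.

Later work concerns the related problem of making $P(n_1)\cdots P(n_m)$ a square, where $P$ is *separable* (has no repeated root). Chinis and Shala [CS] and de la Bretèche, Wang and Xu [BWX] treat $m=4$. Pylaiev [Py] treats all $m$ for squarefree values $P(n_i)$, saving $1/(40m)$ in the exponent over the diagonal.

### New results

**Theorem 1.** *For every $P\in\mathbb Z[x]$ with at least two distinct complex roots and every $k\ge1$,*
$$A_{2k}(N)=k!N^k+O_{P,k,\varepsilon}(N^{k-1+\varepsilon}).$$

For large $N$ we have $A_2(N)=N+\kappa_P$ with a fixed integer $\kappa_P$. If $P$ takes distinct nonzero values on the positive integers, then $\kappa_P=0$. For $d\ge3$ put
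$$\delta_d=\frac16-\frac1{3\sqrt{2d}}>0.03.$$

**Theorem 2.** *If $P$ is separable of degree $d\ge3$, then for every $k\ge2$,*
$$A_{2k}(N)=k!N^k+k\cdot k!\Big(\kappa_P-\frac{k-1}4\Big)N^{k-1}+O_{P,k,\varepsilon}(N^{k-1-\delta_d+\varepsilon}).$$

**Theorem 3.** *If $P(x)=x(x+1)$ and $k\ge2$, then $A_{2k}(N)-k!N^k\gg_k N^{k-1}\log N$ for large $N$.*

Thus the exponent in Theorem 1 is optimal for every $k\geq2$, and the hypothesis $d\ge3$ in Theorem 2 is necessary. We do not claim that $\delta_d$ is optimal.

If $P$ is positive on the positive integers and $f$ is a Steinhaus random multiplicative function, Theorem 1 says that
$$\mathbb E\Big|N^{-1/2}\sum_{n\le N}f(P(n))\Big|^{2k}=k!+O(N^{-1+\varepsilon}).$$

### Method

The proof of Theorem 1 is elementary. Dirichlet's approximation theorem replaces the Bombieri–Pila bound used in [KSX, WX], and this settles $k=2$. For larger $k$ we pair each $x_i$ with a suitably chosen $y_j$ and reduce to $k=2$ by Cauchy–Schwarz. Theorem 2 also uses Salberger's determinant method.

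We follow [WX] in using Huxley's congruence bound and the absence of lines on the curves $P(y)=\rho P(x)$ with $|\rho|\ne1$. Lemma 5 is a variant, insensitive to repeated roots, of the bound for pairs with large $\gcd(P(x),P(y))$ whose use is credited to Pylaiev in [BWX]. Tables of common factors are a standard device, used for instance in [Py]. The use of matchings is modelled on cumulant estimates for Wiener chaos [ST].

Throughout, $N$ is large and $P$ has positive leading coefficient, as we may assume. Implied constants depend only on $P,k,\varepsilon$, and $\varepsilon$ may change from line to line.

## 2. Reduced solutions

Let $\mathcal N=\{n\in[N]:P(n)\ne0\}$. A *reduced solution of length $k$* is a tuple in $\mathcal N^{2k}$ satisfying
$$|P(x_1)\cdots P(x_k)|=|P(y_1)\cdots P(y_k)| \tag{2}$$
and $|P(x_i)|\ne|P(y_j)|$ for all $i,j$. Let $E_k$ be the number of these. Clearly $E_1=0$.

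**Theorem 4.**

(a) *For $k\ge2$ we have $E_k\ll N^{k-1+\varepsilon}$.*

(b) *If $P$ is separable, $d\ge3$ and $k\ge3$, then $E_k\ll N^{k-5/4+\varepsilon}$.*

(c) *If $P$ is separable and $d\ge3$, then $E_2\ll N^{1-\delta_d+\varepsilon}$.*

*Deduction of Theorems 1 and 2.* The case $k=1$ is clear, so let $k\ge2$. Given a solution of (1), cancel pairs with $|P(x_i)|=|P(y_j)|$ for as long as possible. Each cancelled pair has $O(N)$ possible values. Hence the number of solutions that do not cancel completely is
$$\ll\sum_{j=2}^kN^{k-j}E_j.$$
By Theorem 4 this is within the claimed error terms, since $\delta_d<1/4$.

Fix $n_0$ such that $P(n)$ is strictly increasing for $n>n_0$ and $P(n_0+1)>\max_{1\le n\le n_0}|P(n)|$. Then $\kappa_P=A_2(n_0)-n_0$. Put $M=N-n_0$. In a solution that cancels completely, the variables exceeding $n_0$ form the same multiset on both sides. Let $l$ be the number of other variables on each side.

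For $l=0$, we separate the tuples $(x_i)$ with $k$, with $k-1$, and with fewer distinct entries. This gives
$$k!M^k-\frac{k!}2\binom k2M^{k-1}+O(N^{k-2})$$
solutions. The case $l=1$ contributes $k^2A_2(n_0)(k-1)!M^{k-1}+O(N^{k-2})$, and $l\ge2$ contributes $O(N^{k-2})$. The total is
$$k!N^k+k\cdot k!\Big(\kappa_P-\frac{k-1}4\Big)N^{k-1}+O(N^{k-2}).\qquad\square$$

## 3. Four variables

Let $Q$ be the product of the content of $P$ and its distinct primitive irreducible factors, and let $r=\deg Q\ge2$. Then $Q$ is separable, and $Q=P$ if $P$ is separable. For $n\in\mathcal N$, the integers $P(n)$ and $Q(n)$ have the same prime factors, and $|Q(n)|\asymp n^r$.

By Huxley's bound ([H]; see [WX, Lemma 2.1]), $Q$ has $O(d^{\omega(g)})=O(g^\varepsilon)$ roots modulo $g$. Hence, for $Y>0$,
$$\#\{1\le n\le Y:g\mid Q(n)\}\ll g^\varepsilon(Y/g+1). \tag{3}$$

For $x,y\in\mathcal N$, let $s(x,y)$ be the largest divisor of $Q(y)$ all of whose prime factors divide $P(x)$. In a solution of (2), every prime factor of $Q(y_j)$ divides some $P(x_i)$. Therefore
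$$\prod_{i=1}^k s(x_i,y_j)\ge|Q(y_j)|\gg y_j^r. \tag{4}$$

**Lemma 5.** *Uniformly for $x\in\mathcal N$ and $T>0$,*
$$\#\{y\in\mathcal N:y\le T\,s(x,y)\}\ll N^\varepsilon(T+1).$$

*Proof.* The integer $g=s(x,y)$ is $O(N^r)$ and is composed of primes dividing $P(x)$. By Rankin's trick, the number of such integers is
$$\ll N^{r\varepsilon}\prod_{p\mid P(x)}(1-p^{-\varepsilon})^{-1}\ll N^{(r+d)\varepsilon}.$$
For each of them apply (3) with $Y=Tg$. $\square$

Write $P(x)=a_dx^d+a_{d-1}x^{d-1}+\cdots$ and put $\tilde n=da_dn+a_{d-1}$. Then
$$d^da_d^{d-1}P(n)=F(\tilde n),$$
where $F\in\mathbb Z[X]$ is monic of degree $d$ and has no $X^{d-1}$ term. Put $\phi(n)=|F(\tilde n)|^{1/d}$. Because this term is missing,
$$\phi(n)=\tilde n+O(1/n),\qquad \phi(n)\asymp n\qquad(n\in\mathcal N). \tag{5}$$

**Lemma 6.** *Uniformly for real $\theta>0$ with $\theta\ne1$,*
$$\#\{(x,y)\in\mathcal N^2:\phi(y)=\theta\phi(x)\}\ll\max(\theta,\theta^{-1})^{1/2}\log N.$$

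*Proof.* By symmetry assume $\theta>1$. It suffices to bound by $O(\theta^{1/2})$ the number of solutions with $X\le x<2X$, for each $X\ge1$. Each $x$ allows at most $2d$ values of $y$, so we may assume $U:=X/\theta^{1/2}\ge1$.

By (5) we have $y\gg X$ and $\tilde y-\theta\tilde x\ll\theta/X$. Dirichlet's theorem gives integers $u,v$ with $1\le v\le U$ and $|v\theta-u|\le1/U$. The integer $v\tilde y-u\tilde x$ then satisfies
$$v\tilde y-u\tilde x=v(\tilde y-\theta\tilde x)+(v\theta-u)\tilde x\ll\frac{U\theta}X+\frac XU=2\theta^{1/2}.$$
So the solutions lie on $O(\theta^{1/2})$ lines $y=L(x)$.

On such a line we have $P(L(x))=\pm\theta^dP(x)$. If this were a polynomial identity, the slope of $L$ would have absolute value $\theta$, and $L$ would permute the roots of $P$. This is impossible, since the set of roots has positive diameter and $\theta\ne1$. Each line therefore contains at most $2d$ solutions. $\square$

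**Proposition 7.** $E_2\ll N^{1+\varepsilon}$.

*Proof.* By symmetry we may suppose that $y_1$ is the largest variable and that $s(x_1,y_1)\ge s(x_2,y_1)$. Then (4) gives $s(x_1,y_1)\gg y_1$. By Lemma 5, each $x_1$ allows $O(N^\varepsilon)$ values of $y_1$.

Given $x_1,y_1$, we have $\phi(x_2)=\theta\phi(y_2)$ with $\theta=\phi(y_1)/\phi(x_1)$. Here $\theta\ne1$ and $1\ll\theta\ll N/x_1$. Lemma 6 now gives
$$E_2\ll N^\varepsilon\sum_{x_1\le N}(N/x_1)^{1/2}\ll N^{1+\varepsilon}.\qquad\square$$

## 4. From four variables to $2k$ variables

In this section $k\ge2$. Let $\mathcal P=\{(x,y)\in\mathcal N^2:|P(x)|\ne|P(y)|\}$.

If positive integers satisfy $u_1\cdots u_k=v_1\cdots v_k$, then matching their prime factors produces a matrix $(g_{ij})$ of positive integers with row products $u_i$ and column products $v_j$. We call it a *factor table*.

**Lemma 8.** *Let $S_1,\dots,S_k\subseteq\mathcal P$. The number of solutions of (2) with $(x_i,y_i)\in S_i$ for all $i$ is*
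$$\ll N^\varepsilon\prod_{i=1}^k(|S_i|+N)^{1/2}.$$

*Proof.* For coprime $u,v\ge1$, let $\rho_i(u,v)$ count the pairs in $S_i$ with $|P(x)/P(y)|=u/v$. Put $\rho_i(u,v)=0$ if $\gcd(u,v)>1$.

The sum $\sum\rho_i(u,v)^2$ counts the pairs $(x,y),(x',y')\in S_i$ with $|P(x)P(y')|=|P(y)P(x')|$. If $|P(x)|=|P(x')|$, then also $|P(y)|=|P(y')|$, and there are $O(|S_i|)$ possibilities. Otherwise the solution is reduced. So by Proposition 7,
$$\sum_{u,v}\rho_i(u,v)^2\ll|S_i|+N^{1+\varepsilon}. \tag{6}$$

The number to be estimated is the sum of $\prod_i\rho_i(u_i,v_i)$ over $u_1\cdots u_k=v_1\cdots v_k$. For a nonzero term, any factor table has $g_{ii}=1$, because $\gcd(u_i,v_i)=1$. Hence the number is at most
$$\sum_{(g_{ij})_{i\ne j}}\ \prod_{i=1}^kf_i,\qquad\text{where } f_i=\rho_i\Big(\prod_{j\ne i}g_{ij},\ \prod_{j\ne i}g_{ji}\Big).$$

Each variable $g_{ij}$ occurs in exactly two of the functions $f_i$. This implies that the sum is at most $\prod_i\|f_i\|_2$, each norm being taken over the variables of $f_i$ (a case of Finner's inequality [F]). Indeed, let $f$ be the sum of $f_1f_2$ over their common variables. Cauchy–Schwarz gives $\|f\|_2\le\|f_1\|_2\|f_2\|_2$. Each remaining variable occurs in exactly two of $f,f_3,\dots,f_k$, so the claim follows by induction.

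Finally, $\|f_i\|_2^2\ll N^\varepsilon\sum\rho_i(u,v)^2$ by the divisor bound, and (6) completes the proof. $\square$

The next lemma selects the pairing. For a nonnegative $k\times k$ matrix $W$, put
$$\mu(W)=\max_{\sigma}\sum_{i=1}^k\min(1,W_{i,\sigma(i)}),$$
where $\sigma$ runs over the permutations of $[k]$.

**Lemma 9.**

(a) *If all row and column sums of $W$ are at least $2$, then $\mu(W)\ge2$.*

(b) *Let $k\ge3$. Suppose that all row and column sums are at least $3$, and that the entries of every $(k-1)\times(k-1)$ submatrix have sum at least $3(k-2)$. Then $\mu(W)\ge5/2$.*

*Proof.* By averaging over permutations, an $m\times m$ matrix with entry sum $\Sigma$ has a transversal with sum at least $\Sigma/m$.

Let $\ell=2$ in (a) and $\ell=3$ in (b). Call an entry *heavy* if it is at least $1$. Choose a largest set of heavy entries lying in distinct rows and columns, and let $\nu$ be its size. We may assume $\nu<\ell$. By König's theorem, some $\nu$ lines (rows or columns) cover all heavy entries. Each of these lines contains exactly one chosen entry, and each chosen entry lies in exactly one of them.

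Let $W^*$ be obtained by deleting the rows and columns of the chosen entries. It has no heavy entries. If all covering lines are rows, which includes the case $\nu=0$, then every row of $W^*$ has sum at least $\ell-\nu$. Averaging gives $\mu(W)\ge\nu+(\ell-\nu)=\ell$. The same holds if all covering lines are columns. This proves (a).

In (b), the remaining case is that $\nu=2$ and the cover consists of one row and one column, say the first of each. Deleting them leaves a matrix $W'$ with no heavy entries and with sum at least $3(k-2)$.

If $k\ge4$, note that $W^*$ arises from $W'$ by removing $2k-3$ entries. Its sum is therefore at least $k-3$, and
$$\mu(W)\ge2+\frac{k-3}{k-2}\ge\frac52.$$

If $k=3$, some entry of $W'$, say $W_{22}$, is at least $3/4$. The row and column sums force $W_{31},W_{13}\ge1$. So $\mu(W)\ge11/4$. $\square$

*Proof of Theorem 4(a) and (b).* For a large constant $C\ge1$, define the symmetric function $w:\mathcal N^2\to[0,\infty)$ by
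$$N^{w(x,y)}=C\,\frac{N^2}{xy}\,\max\{s(x,y),s(y,x)\}.$$
By symmetry and Lemma 5, uniformly for $0\le t\le1$,
$$\#\{(x,y):w(x,y)\ge t\}\ll N^\varepsilon\sum_{x\le N}\Big(\frac{N^{2-t}}x+1\Big)\ll N^{2-t+\varepsilon}. \tag{7}$$

To a reduced solution attach the matrix $W_{ij}=w(x_i,y_j)$. If $C$ is large enough, (4) gives
$$N^{\sum_iW_{ij}}\ge(N/y_j)^k\,y_j^r\ge N^{\min(k,r)}.$$
The same bound holds for the rows. Hence $\mu(W)\ge2$ by Lemma 9(a).

Under the hypotheses of (b), all row and column sums are at least $3$. We check the submatrix condition for the submatrix $i,j\ge2$; the others are identical. Put $X=x_2\cdots x_k$ and $Y=y_2\cdots y_k$, and assume $X\ge Y$ by symmetry. Take a factor table with row products $|P(x_i)|$ and column products $|P(y_j)|$. Since $Q=P$, we have $g_{ij}\le s(x_i,y_j)$. Also
$$\Gamma:=\prod_{i,j\ge2}g_{ij}\ge\max\Big\{1,\frac{|P(x_2)\cdots P(x_k)|}{|P(y_1)|}\Big\}\gg\max\{1,(X/N)^d\}\ge(X/N)^3.$$
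Consequently, for large $C$,
$$N^{\sum_{i,j\ge2}W_{ij}}\ge C\,\Gamma\Big(\frac{N^{k-1}}X\Big)^{2(k-1)}\ge C\,\Gamma\Big(\frac{N^{k-1}}X\Big)^3\ge N^{3(k-2)}.$$
Lemma 9(b) now gives $\mu(W)\ge5/2$.

Let $\mu_0=2$ in case (a) and $\mu_0=5/2$ in case (b). After permuting the $y_j$, at the cost of a factor $k!$, we may assume that $\sum_i\min(1,w(x_i,y_i))\ge\mu_0$. Round the $i$th summand down to a multiple $t_i$ of $1/\log N$. There are $O((\log N)^k)$ possible vectors $(t_i)$, and each has $\sum t_i\ge\mu_0-k/\log N$.

For each vector, apply Lemma 8 with $S_i=\{(x,y)\in\mathcal P:w(x,y)\ge t_i\}$. By (7), the number of corresponding solutions is
$$\ll N^\varepsilon\prod_{i=1}^kN^{1-t_i/2}\ll N^{k-\mu_0/2+\varepsilon}.$$
This proves both assertions. $\square$

## 5. Proof of Theorem 4(c)

In this section $P$, and hence $F$, is separable of degree $d\ge3$. We first treat solutions with a small variable. The others lie on a small number of surfaces. We show that these surfaces have large degree and that their lines contribute negligibly.

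### 5.1. Solutions with a small variable

**Lemma 10.** *For $1\le Z\le N$, the number of reduced solutions of length $2$ having a variable at most $Z$ is*
$$\ll N^\varepsilon\big(N^{3/4}+(NZ)^{1/2}\big).$$

*Proof.* We may assume that $x=x_1$ is the smallest variable. Write $|P(x)|=g_1g_2$ with $g_j\mid P(y_j)$. Then $g_1g_2\gg x^3$ and $y_1y_2\asymp x_1x_2\le xN$. So one of the two pairs $(y,g)=(y_j,g_j)$ satisfies
$$y^{3/2}/g\le C_1(N/x)^{3/4},$$
where $C_1$ is a constant.

Fix $x$ and the divisor $g$ of $P(x)$. Then
$$y\le Y:=\min\{N,\ (C_1g)^{2/3}(N/x)^{1/2}\}.$$
By (3) there are $O(N^\varepsilon(Y/g+1))$ choices of $y$. For each, Lemma 6 leaves $O((Y/x)^{1/2}\log N)$ choices of the other two variables. Finally,
$$(Y/g+1)(Y/x)^{1/2}\ll N^{3/4}x^{-5/4}+(N/x)^{1/2}.$$
Sum over the $O(N^\varepsilon)$ divisors $g$ and over $x\le Z$. $\square$

### 5.2. An irreducible surface

For an integer $h\ne0$, define the polynomial
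$$G_h(x,y,z)=x^d\Big(F(x)\,F\Big(\frac{yz+h}x\Big)-F(y)F(z)\Big).$$

**Lemma 11.** *We have $G_h=K(x)H(x,y,z)$, where $K\in\mathbb Q[x]$ divides the nonzero polynomial $F(x)-x^d$, and $H\in\mathbb Q[x,y,z]$ is absolutely irreducible with $2d\le\deg H\le3d$.*

*Proof.* Write $G=G_h$ and work over $\mathbb C$. The polynomial $G$ is symmetric in $y,z$ and has degree $d$ in each. Its coefficient of $y^dz^d$ is $F(x)-x^d$.

*Step 1: every divisor $J$ of $G$ has $\deg_yJ=\deg_zJ$.* Divide $G$ by $x$ if $F(0)=0$. Setting $x=0$ then gives a nonzero multiple of $(yz+h)^d$. Since $yz+h$ is irreducible, each irreducible factor $J$ other than $x$ specialises to a nonzero multiple of some power $(yz+h)^{m_J}$. We have $m_J\le\deg_yJ$, and both sides sum to $d$ over all these factors, counted with multiplicity. Hence $\deg_yJ=m_J$, and likewise $\deg_zJ=m_J$.

*Step 2: a large factor.* Substitute $y=x+t$ and expand in descending powers of $x$:
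$$G(x,x+t,z)=x^{2d-1}T(t,z)+\cdots,\qquad T=hF'(z)+t\big(zF'(z)-dF(z)\big).$$
The polynomial $T$ has degree one in $t$, and its two coefficients are coprime because $F$ is separable. So $T$ is irreducible.

Leading coefficients multiply. Hence $G$ has an irreducible factor $H$ such that the leading coefficient in $x$ of $H(x,x+t,z)$ is a constant multiple of $T$. Taking $t=0$ shows that $\deg_zH(x,x,z)\ge d-1$.

Put $K=G/H$. Then $\deg_yK=\deg_zK\le1$. Moreover,
$$G(x,x,z)=x^dF(x)\big(F(z+h/x)-F(z)\big)$$
has degree exactly $d-1$ in $z$. So $K(x,x,z)$ is nonzero and independent of $z$.

The irreducible factor $H(x,z,y)$ of $G$ has degree at least $d-1\ge2$ in $y$. It cannot divide $K$, so it is proportional to $H$. Thus $K$ is symmetric in $y,z$ up to a scalar, and $K(x,y,x)$ is independent of $y$. It follows that
$$K=\alpha(x)(y-x)(z-x)-\beta(x),\qquad \alpha,\beta\in\mathbb C[x],\quad\beta\ne0.$$

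*Step 3: $\alpha=0$.* Suppose not, and put $\gamma=\beta/\alpha\in\mathbb C(x)^\times$. For a root $\xi$ of $F$, the polynomial $K$ vanishes at $y=\xi$, $z=x+\gamma/(\xi-x)$. Then $G$ vanishes there too, so
$$\frac{yz+h}x=\xi+\frac{\gamma+h}x+\frac\gamma{\xi-x}$$
is a root of $F$, and in particular a constant. Subtract these expressions for two distinct roots $\xi,\xi'$. We find that $\gamma$ is a nonzero constant multiple of $(x-\xi)(x-\xi')$. This cannot hold for every pair of roots, since $d\ge3$.

Hence $K\in\mathbb C[x]$. It is the greatest common divisor of the coefficients of $G$ as a polynomial in $y,z$. So after rescaling it lies in $\mathbb Q[x]$, and it divides $F(x)-x^d$. Finally, $H$ contains a monomial divisible by $y^dz^d$, and $\deg G\le3d$. $\square$

### 5.3. Lines

**Lemma 12.** *Let $L_1,\dots,L_4\in\mathbb R[t]$ have degree at most one, not all constant, with*
$$F(L_1)F(L_2)=F(L_3)F(L_4).$$
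*Suppose each $L_i(0)$ exceeds the real part of every root of $F$. Then $L_i=L_j$ for some $i\in\{1,2\}$ and $j\in\{3,4\}$.*

*Proof.* Let $R_i\subset\mathbb C$ be the zero set of $F(L_i)$. It is empty if $L_i$ is constant. It lies in $\operatorname{Re}t<0$ if the slope of $L_i$ is positive, and in $\operatorname{Re}t>0$ if the slope is negative. As multisets,
$$R_1\uplus R_2=R_3\uplus R_4. \tag{8}$$
If $L_i$ has positive slope, it is determined by the diameter and the mean of $R_i$.

Replacing $t$ by $-t$ if necessary, assume that some slope is positive. By (8), the two sides have equally many positive slopes. If there is one on each side, the corresponding sets are equal and we are done. So assume that all four slopes are positive.

Comparing leading coefficients shows that the products of the slopes on the two sides agree. By symmetry let $R=R_1$ have the largest diameter. Then $R_2,R_3,R_4$ are real translates of $pqR,pR,qR$ respectively, for some $0<p,q\le1$. By (8), the means $m_i$ of the sets $R_i$ satisfy
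$$m_1+m_2=m_3+m_4. \tag{9}$$

If $p=1$, then (9) gives $R_3=R_1+\tau$ and $R_2=R_4+\tau$ for some $\tau$. By (8), the finitely supported function $1_{R_1}-1_{R_4}$ is invariant under translation by $\tau$. So $\tau=0$ or $R_1=R_4$, and we are done. The case $q=1$ is the same.

We now assume $p,q<1$ and derive a contradiction. Since $R\subset R_3\cup R_4$, comparing the largest absolute values of imaginary parts shows that $R$ is real. Apply one increasing affine map to all four sets so that $\min R=0$ and $\max R=1$. Let $g$ be the second smallest element of $R$, and $1-g'$ the second largest. Since $d\ge3$, we have $g+g'\le1$.

None of $R_2,R_3,R_4$ contains both extreme points of the multiset (8), since their diameters are less than $1$. Label $R_3,R_4$ so that $R_3$ contains the minimum and $R_4$ the maximum. If the minimum lay in $R_2$, the maximum would lie in $R_1$. Then $m_2<m_3$ and $m_1<m_4$, contrary to (9). Likewise the maximum does not lie in $R_2$. So both lie in $R_1$, and
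$$R_3=pR,\qquad R_4=qR+1-q.$$

Let $c=\min R_2$. From (9) we get $c=(1-q)(1-(1-p)m_1)$. As $0<m_1<1$,
$$p(1-q)<c<1-q.$$
Thus $c\notin R_4$, so $c$ is a positive element of $R_3$, and $c\ge pg$. On the other hand, $pg\in R_3\setminus R_1\subset R_2$. Hence $c=pg$, and therefore $g>1-q$.

It follows that $1-q\in R_4\setminus R_1\subset R_2$. Since $1-q>c$, it is at least the second smallest element of $R_2$:
$$1-q\ge c+pqg=c(1+q)>p(1-q)(1+q).$$
We have shown that $\min R_2=pg$ and $p+pq<1$. The reflection $t\mapsto1-t$ gives in the same way $\max R_2=1-qg'$ and $q+pq<1$. But $R_2$ has diameter $pq$, so
$$1=pq+pg+qg'\le pq+\max(p,q)<1,$$
a contradiction. $\square$

### 5.4. Completion of the proof

We use two published results, in which $B\ge2$. Their implied constants depend only on $e$ and $\varepsilon$.

* **Salberger** ([S, Theorem 7.2]; see also [BV, Theorem 1.2] with $q=1$). Let $H\in\mathbb Q[x,y,z]$ be absolutely irreducible of degree $e\ge2$. All but $O(B^{2/\sqrt e+\varepsilon})$ of its integer zeros in $[-B,B]^3$ lie on a union of $O(B^{1/\sqrt e+\varepsilon})$ irreducible curves of degree $O(1)$ contained in the surface $H=0$.

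* **Pila** [Pi]. An irreducible curve of degree $e$ in $\mathbb A^4$ has $O(B^{1/e+\varepsilon})$ integer points in $[-B,B]^4$.

Put $Z=N^{1-2\delta_d}$, and consider the reduced solutions of length $2$ with all variables exceeding $Z$. Write $(x,w,y,z)=(\tilde x_1,\tilde x_2,\tilde y_1,\tilde y_2)$. These are large positive integers of size $O(N)$, and
$$F(x)F(w)=F(y)F(z). \tag{10}$$
Taking $d$th roots and using (5), we find that
$$h:=xw-yz\ll N/Z.$$

We claim that $h\neq0$. Let $\psi(u)=\log F(e^u)$. Its derivative is the nonconstant rational function $XF'(X)/F(X)$ evaluated at $X=e^u$. So $\psi$ is strictly convex or strictly concave for large $u$. If $xw=yz$, then (10) forces $\{x,w\}=\{y,z\}$, and the solution is not reduced. This proves the claim.

Fix $h\ne0$. Then $G_h(x,y,z)=0$. Since $x$ is large, $F(x)\ne x^d$. So $(x,y,z)$ is a zero of the polynomial $H$ of Lemma 11, to which we apply Salberger's theorem with $B\asymp N$.

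Discard the curves lying in the plane $x=0$. Each other curve lifts under $w=(yz+h)/x$ to an irreducible curve in $\mathbb A^4$ on which (10) holds. By Bézout's theorem the lift has bounded degree. If its degree is at least $2$, it contains $O(N^{1/2+\varepsilon})$ of our solutions, by Pila's theorem.

If the lift is a line, it contains at most one of our solutions. Indeed, a line through two of them is real, and we may parametrise it so that $t=0$ gives one of them. Lemma 12 then shows that this solution is not reduced.

Since $\deg H\ge2d>4$, each $h$ contributes $O(N^{1/2+1/\sqrt{2d}+\varepsilon})$ solutions. Summing over $h$ and adding the bound of Lemma 10, we obtain
$$E_2\ll N^\varepsilon\Big(N^{3/4}+N^{1-\delta_d}+N^{2\delta_d+1/2+1/\sqrt{2d}}\Big)\ll N^{1-\delta_d+\varepsilon},$$
because $3\delta_d=1/2-1/\sqrt{2d}$. This proves Theorem 4(c), and so completes the proof of Theorem 2. $\square$

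## 6. Proof of Theorem 3

Suppose that positive integers $y,u,v$ satisfy $uv=2y(y+1)$. Set
$$x_1=y+u,\qquad x_2=y+v,\qquad y_1=y,\qquad y_2=3y+u+v+1.$$
Expanding gives
$$x_1x_2=y_1(y_2+1),\qquad (x_1+1)(x_2+1)=(y_1+1)y_2.$$
So $P(x_1)P(x_2)=P(y_1)P(y_2)$ for $P(x)=x(x+1)$. Also $y_1<\min(x_1,x_2)$.

Take coprime integers $1\le b<c\le\sqrt{N/10}$, and an integer $1\le a\le N/(10c)$ with $ab\equiv-1\pmod c$. Put
$$y=ab,\qquad u=ac,\qquad v=2b\cdot\frac{ab+1}c.$$
Then $uv=2y(y+1)$. Since $ab+1\le ac$, we have $y,u\le N/10$ and $v\le N/5$. So all four variables lie in $[N]$.

The solution determines $(a,b,c)$, because $b/c$ is the fraction $y/u$ in lowest terms. With $\varphi$ denoting Euler's function, the number of solutions obtained is therefore at least
$$\sum_{2\le c\le\sqrt{N/10}}\varphi(c)\Big\lfloor\frac N{10c^2}\Big\rfloor\gg N\log N.$$

Appending arbitrary $x_i=y_i\in[N]$ for $3\le i\le k$ gives $\gg N^{k-1}\log N$ solutions of (1) in which $(y_j)$ is not a permutation of $(x_i)$. The permutation solutions number $k!N^k+O(N^{k-1})$, and the theorem follows. $\square$
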